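\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Global validity of the modulation equation and stability of periodic stationary solutions of scalar convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the large-time behaviour of arbitrary bounded perturbations of the periodic stationary solutions of a scalar convection-diffusion equation, in any space dimension. The solution becomes a modulated periodic state, whose parameter obeys the viscous Whitham equation. The $L^1$ error is linear in the size of the perturbation, and is uniform in time and in the datum. No smallness, localization or convexity is assumed, and shocks are allowed. We deduce that a periodic stationary solution attracts a bounded perturbation in the mean exactly when the perturbation has uniform average zero, and that the same holds for every bounded solution.
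\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{eq}
\partial_tu+\dive(f(u,x))=\Delta u,\qquad t>0,\ x\in\R^d,
\end{equation}
where $f$ is $\mathcal C^\infty$ and periodic in $x$. We take $Y=(0,1)^d$ as period cell (another lattice only changes the constants) and write $\langle\cdot\rangle$ for the average over $Y$. Under growth conditions on $f$, Dalibard \cite{D1} constructed an increasing family of periodic stationary solutions $w_p=w(\cdot,p)$ with $\langle w_p\rangle=p$, such that every bounded function lies between two of them. We only need to fix two periodic stationary solutions $w_{p_-}<w_{p_+}$, and we set
$$I=[p_-,p_+],\qquad \mathcal B=\{u_0\in L^\infty(\R^d):\ w_{p_-}\le u_0\le w_{p_+}\}.$$
The solution with datum $u_0\in\mathcal B$ is $u(t)=S^tu_0$. Unless otherwise stated, constants $C$ depend only on $d$, $f$ and $I$.

Integrable perturbations are well understood. After the work of Freist\"uhler and Serre \cite{FS,Se} on fluxes independent of $x$, the following was proved by Le Blanc for $d=1$ and by Dalibard for all $d$.

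\begin{theorem}\label{old}\emph{\cite{LB,D5}}
If $u_0\in\mathcal B$ and $u_0-w_p$ is integrable with zero integral, then $\|u(t)-w_p\|_1\to0$ as $t\to\infty$.
\end{theorem}

Le Blanc derives an $L^2$ dispersion inequality from an entropy built on the family $(w_p)$, and then counts sign changes. Dalibard uses compactness in self-similar variables, and also finds the asymptotic profile when the mass is not zero. Both proofs rely on the fact that a perturbation of finite mass eventually becomes small. They do not describe the arbitrarily long stage before this happens, and they do not apply to perturbations which fail to decay at infinity. Periodic data and standing shocks are treated in \cite{D4,DK}.

Modulation theory predicts a description of all these regimes at once. One should have $u(t,x)\approx w(x,U(t,x))$, where $U$ solves the viscous Whitham equation
\begin{equation}\label{whitham}
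\partial_tU+\dive\bar f(U)=\dive(D(U)\nabla U).
\end{equation}
Here $\bar f(p)=\langle f(w_p,\cdot)\rangle$, and $D(p)$ is the effective diffusion matrix of (\ref{eq}) linearized at $w_p$, given in (\ref{D}) below. We prove this prediction for all data in $\mathcal B$. Let $\Sigma^t$ be the semigroup of (\ref{whitham}), and let
$$\bar v(x)=\int_Yv(x+y)\,dy$$
be the moving average of a function $v$ over one cell.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $u_0\in\mathcal B$, $p\in I$ and $s\ge1$, and set $U^s(t)=\Sigma^{t-s}\bar u(s)$. Then
\begin{equation}\label{mainL1}
\sup_{t\ge s}\|u(t)-w(\cdot,U^s(t))\|_1\le Cs^{-1/21}\|u_0-w_p\|_1 .
\end{equation}
More generally, for all $x_0\in\R^d$ and $s\le t\le R$,
\begin{equation}\label{mainloc}
\int|u(t)-w(\cdot,U^s(t))|\,e^{-|x-x_0|/R}dx\le Cs^{-1/21}\int|u_0-w_p|\,e^{-|x-x_0|/R}dx .
\end{equation}
\end{theorem}

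The waiting time $s$ needed for a given relative accuracy is thus independent of the datum, and the accuracy is kept forever. Estimate (\ref{mainloc}) is meaningful for every bounded perturbation. To state its consequences, we define
$$\|v\|_{(R)}=\sup_x\frac1{|B_R|}\int_{B(x,R)}|v|,\qquad \|v\|_W=\lim_{R\to\infty}\|v\|_{(R)},$$
$$\mathfrak m(v)=\lim_{R\to\infty}\ \sup_x\Big|\frac1{|B_R|}\int_{B(x,R)}v\Big| .$$
For bounded $v$ both limits exist and equal the infima over $R$, because an average over a large ball is almost an average of averages over balls of fixed radius. The first limit is the Weyl seminorm. In these topologies, (\ref{whitham}) can be started at time zero.

\begin{theorem}\label{zero}
We have $\displaystyle\lim_{t\to\infty}\ \sup_{u_0\in\mathcal B}\|S^tu_0-w(\cdot,\Sigma^t\bar u_0)\|_{(t)}=0$.
\end{theorem}

Our third result is the counterpart of theorem \ref{old} for perturbations of infinite mass.

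\begin{theorem}\label{stab}~
\begin{enumerate}[i)]
\item For all $u_0,v_0\in\mathcal B$,
$$\lim_{t\to\infty}\|S^tu_0-S^tv_0\|_W=\mathfrak m(u_0-v_0).$$
If this number is zero, then also $\|S^tu_0-S^tv_0\|_{(t)}\to0$. In particular, $\|u(t)-w_p\|_{(t)}\to0$ if and only if the averages of $u_0$ over large balls converge to $p$ uniformly in the centre.
\item Let $u_0\in\mathcal B$ be random, stationary and ergodic under the translations of $\mathbb Z^d$, and let $p=\E\int_Yu_0$. Then $\E\int_Y|u(t)-w_p|\to0$.
\end{enumerate}
\end{theorem}

For example, every almost periodic datum converges in this sense to the periodic stationary solution with the same mean, with no condition on its frequencies. Finally, slowly modulated data give an $L^1$ estimate from time zero, with a rate.

\begin{corollary}\label{slow}
Let $u_0\in\mathcal B\cap(w_p+L^1)$ and $0<\e\le1$ satisfy $\sum_i\|u_0(\cdot+e_i)-u_0\|_1\le\e\|u_0-w_p\|_1$. Then, for all $t\ge1$,
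$$\|u(t)-w(\cdot,\Sigma^t\bar u_0)\|_1\le C(\e^{1/22}+t^{-1/21})\|u_0-w_p\|_1 .$$
\end{corollary}

Let us compare with earlier work. For data modulated at scale $1/\e$, Dalibard \cite{D1,D2,D3} justified the inviscid equation $\partial_tU+\dive\bar f(U)=0$ for times of order $1/\e$. Times of order $1/\e^2$ were reached by Maru\v si\'c-Paloka and Piatnitski \cite{MP}, in a setting where the large drift is removed by a single moving frame. Corollary \ref{slow} covers all time scales and any $\bar f$. For systems, the asymptotic behaviour near a periodic wave was studied by Oh and Zumbrun \cite{OZ}, and the viscous Whitham system was justified for $d=1$ by Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ}. These results concern small perturbations. Estimates that are uniform in the datum are known for linear periodic equations \cite{Su,ZP}, and theorem \ref{main} is a nonlinear analogue of them. Theorem \ref{stab} is a nonlinear version, in the mean, of the stabilization criterion for the heat equation \cite{RE}. Decay to the mean is also known for periodic and almost periodic solutions of homogeneous inviscid laws, under a nonlinearity condition \cite{DV,Pa}. We need neither recurrence of the datum nor such a condition.

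The main obstacle is that $U$ forms shock layers as thin as the period cell, where a two-scale expansion has no accuracy. We therefore compare $u$ and $U$ by Kuznetsov's doubling of variables \cite{Ku}, in kinetic form \cite{LPT,CP}. The levels are the $w_p$, as in \cite{D2,LB}, and the test function contains correctors, in the spirit of \cite{Ev}. On a time interval $[T,2T]$ diffusion has an effect of order one, so the two diffusions have to cancel each other to leading order. Three observations make this possible. First, the region where $U$ is steep carries a small total variation. Secondly, if one uses the corrector of the linearized diffusion in that region and the corrector of its time reversal elsewhere, then the quadratic terms form a square after averaging over the cell. Thirdly, this averaging requires a smoothing in the level variable, whose cost in the convection term is only quadratic in its width.

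Section 2 introduces the effective coefficients. Section 3 collects the properties of the two semigroups and proves a dissipation estimate which is linear in the mass. Theorem \ref{main} and corollary \ref{slow} are proved in section 4, and theorems \ref{zero} and \ref{stab} in section 5.

\section{Stationary solutions and effective coefficients}

We use the following case of Dalibard's theorem, which is also recalled in \cite{LB}.

\begin{theorem}\label{dal}\emph{\cite{D1}}
Assume that $\partial_uf$ and $\dive_xf$ are bounded. For each $p\in\R$, equation (\ref{eq}) has a unique periodic stationary solution $w(\cdot,p)$ of average $p$. Moreover, $\partial_pw\ge\alpha$ for some constant $\alpha>0$.
\end{theorem}

By comparison, $\mathcal B$ is invariant under $S^t$. We may thus multiply $f$ by a cut-off in $u$, equal to $1$ near the range of the elements of $\mathcal B$, and we do so from now on. Then theorem \ref{dal} applies, and $w_p\equiv p$ for large $|p|$. The function $w$ is smooth in $(x,p)$, by elliptic regularity and the implicit function theorem. On functions of $(x,p)$, the operators $\nabla$ and $\dive$ act at fixed $p$. We set
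$$m=\partial_pw,\qquad a=\partial_uf(w,x),\qquad J=ma-\nabla m,\qquad c=\bar f'.$$
Differentiating the stationary equation in $p$ gives $\dive J=0$. We also have $\langle m\rangle=1$ and $\langle J\rangle=c$. Define
$$L^\pm\phi=\frac1m\big(\dive(m\nabla\phi)\pm J\cdot\nabla\phi\big).$$
Thus $L^+=\Delta+a\cdot\nabla$, and $L^-$ is its adjoint for the measure $m\,dx$. Since $\langle mL^\pm x_j\rangle=\pm c_j$, the Fredholm alternative provides unique periodic functions $\theta_j^\pm(\cdot,p)$ such that
$$L^\pm(x_j+\theta^\pm_j)=\pm c_j,\qquad\langle m\theta_j^\pm\rangle=0 .$$
Let $B$ be the matrix with columns $B_j=e_j+\nabla\theta_j^-$. The effective diffusion is
\begin{equation}\label{D}
D(p)=\langle mB^TB\rangle .
\end{equation}
As $\langle B\rangle=\mathrm{Id}$, we have $D\ge\alpha\,\mathrm{Id}$. The functions $m,a,c,\theta^\pm,D$ are smooth, and constant for large $|p|$. Hence they are bounded together with all their derivatives.

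\begin{lemma}\label{cell}
We have
$$a_j+L^+\theta_j^+=c_j,\qquad m(a_j+L^+\theta_j^-)=mc_j+2\dive(mB_j),$$
and $D$ is the symmetric part of $\mathrm{Id}-\langle m\,a\otimes\theta^-\rangle$.
\end{lemma}

\begin{proof}
The first identity is the definition of $\theta^+_j$. The second follows by applying $m(L^++L^-)=2\dive(m\nabla\,\cdot)$ to $x_j+\theta_j^-$. For $\xi\in\R^d$, put $\theta=\xi\cdot\theta^-$. Multiply the equation $\dive(mB\xi)-J\cdot B\xi=-m\,c\cdot\xi$ by $\theta$ and average. Since $\langle\theta J\cdot\nabla\theta\rangle=0$ and $\langle m\theta\rangle=0$, we get $\langle mB\xi\cdot\nabla\theta\rangle=-\langle\theta J\cdot\xi\rangle$. Therefore
$$\langle m|B\xi|^2\rangle=|\xi|^2-\langle\theta\,\xi\cdot\nabla m\rangle-\langle\theta J\cdot\xi\rangle=|\xi|^2-\langle m\theta\,a\cdot\xi\rangle.\qedhere$$
\end{proof}

\section{The two nonlinear semigroups}

Equation (\ref{whitham}) is uniformly parabolic, and we only use it with Lipschitz data taking values in $I$. By the classical theory \cite{LSU}, it has a unique global solution, continuous up to $t=0$, with values in $I$. The solutions of (\ref{eq}) and (\ref{whitham}) are smooth for $t>0$, and on $\{t\ge\tau\}$ their derivatives are bounded in terms of $\tau>0$ only. For a solution $U$ of (\ref{whitham}) we write
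$$n=D(U)\nabla U\cdot\nabla U .$$

\subsection{Weighted contraction}

Fix a centre $x_0$. No constant will depend on it. For $R\ge1/4$, let
$$\omega_R(x)=\exp\big(-\sqrt{1+|x-x_0|^2/R^2}\,\big),\qquad\|v\|_{1,R}=\int|v|\,\omega_R .$$
The weight $\omega_R$ is comparable to $e^{-|x-x_0|/R}$. It satisfies $|\nabla\omega_R|\le\omega_R/R$ and $|\nabla^2\omega_R|\le C\omega_R/R^2$.

\begin{lemma}\label{semi}
Let $U$ solve (\ref{whitham}), and let $t,h\ge0$.
\begin{enumerate}[i)]
\item $\|S^tu_0-S^tv_0\|_{1,R}\le e^{Ct/R}\|u_0-v_0\|_{1,R}$, and the same holds for $\Sigma^t$.
\item $\|\nabla U(t+h)\|_{1,R}+\dfrac{\|U(t+h)-U(t)\|_{1,R}}{1+h}\le Ce^{Ch/R}\|\nabla U(t)\|_{1,R}$.
\item $\int_t^{t+R}\int n\,\omega_R\le CR^d$.
\item If $t,R\ge1$, then $|u(t,x)-w_p(x)|\le Ce^{|x-x_0|/R}\|u(t-1)-w_p\|_{1,R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $v$ of two solutions of either equation solves a linear equation $\partial_tv+\dive(bv)=\nabla^2:(\mathsf av)$. The coefficients are bounded by $C$ and smooth for $t>0$, and $\mathsf a$ is positive definite. By Kato's inequality $|v|$ is a subsolution, and testing with $\omega_R$ gives i).

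The gradient bound in ii) is i) applied to translates of $U$. Let $\tilde U$ be the convolution of $U$ with a fixed spatial mollifier. Both $\|U-\tilde U\|_{1,R}$ and, by (\ref{whitham}), $\|\partial_t\tilde U\|_{1,R}$ are at most $C\|\nabla U\|_{1,R}$. This gives the rest of ii).

For iii), we test with $\omega_R$ the identity
$$\partial_t\frac{U^2}2+\dive\int_0^Up\,c(p)\,dp=\nabla^2:\int_0^Up\,D(p)\,dp-n .$$
Finally, $v=u-w_p$ solves $\partial_tv+\dive(bv)=\Delta v$ with $|b|\le C$. Aronson's Gaussian upper bound \cite{Ar} gives $|v(t,x)|\le C\int e^{-|x-y|}|v(t-1,y)|\,dy$, whence iv).
\end{proof}

\subsection{Kinetic identities and averaging}

Following \cite{LB}, we define $\pi(t,x)\in I$ by $u(t,x)=w(x,\pi(t,x))$. Equation (\ref{eq}) becomes
\begin{equation}\label{pi}
m(x,\pi)\,\partial_t\pi+J(x,\pi)\cdot\nabla\pi=\dive\big(m(x,\pi(t,x))\nabla\pi\big),
\end{equation}
where the last divergence is a total one. We use the following conventions. The symbol $\iint^\pi h$ stands for $\int_{\R^d}\int_{-\infty}^{\pi(t,x)}h\,dp\,dx$. In a single integral $\int h$ over $\R^d$, a function of $(x,p)$ is evaluated at $p=\pi(t,x)$, after any differentiation.

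Let $h$ be a smooth vector field which decays rapidly as $|x|\to\infty$ and as $p\to-\infty$. By the chain rule,
\begin{equation}\label{ibp}
\iint^\pi\dive h=-\int h\cdot\nabla\pi .
\end{equation}
Let $\Phi(t,x,p)$ have the same decay. We multiply (\ref{pi}) by $\Phi(t,x,\pi)$, integrate by parts and use (\ref{ibp}) and $\dive J=0$. We obtain the kinetic formulation of \cite{D2}:
\begin{equation}\label{kin}
\frac d{dt}\iint^\pi m\Phi=\iint^\pi m(\partial_t+L^+)\Phi-\int m|\nabla\pi|^2\Phi_p .
\end{equation}
In the same way,
\begin{equation}\label{kinU}
\frac d{dt}\iint^U\Phi=\iint^U\big(\partial_t+c(p)\cdot\nabla+D(p):\nabla^2\big)\Phi-\int n\,\Phi_p(t,x,U)\,dx .
\end{equation}
Both identities remain true with the lower limit $0$ in place of $-\infty$, and then no decay in $p$ is needed.

\begin{lemma}\label{av}
Let $g(x,p)$ be smooth, periodic in $x$, bounded with its derivatives, and such that $\langle g(\cdot,p)\rangle=0$ for all $p$. For smooth, rapidly decaying $h(x,p)$,
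\begin{align}
\Big|\iint^\pi gh\Big|&\le C\int|\nabla\pi|\,|h|+C\iint_{\R^d\times\R}|\nabla h|,\label{av1}\\
\Big|\int gh\Big|&\le C\int\Big(|\nabla h|+|\nabla\pi|\,(|h|+|h_p|)\Big),\label{av2}
\end{align}
where $C$ depends only on $g$.
\end{lemma}

\begin{proof}
Write $g=\dive G$ with $G=\nabla\Delta^{-1}g$ periodic. Then (\ref{av1}) follows from (\ref{ibp}) applied to $Gh$. For (\ref{av2}), note that the total divergence of $(Gh)(x,\pi(t,x))$ equals $gh+G\cdot\nabla h+(Gh)_p\cdot\nabla\pi$ and has zero integral.
\end{proof}

\subsection{Dissipation inequality}

In this subsection and in section 4 we take $w_0$ as reference state. This is no restriction, since replacing $u$ by $u-p$ only translates the coefficients in the level variable. Let $T\ge4$ and $u_0\ne w_0$, and set
$$\omega=\omega_{T/4},\qquad\M=\|u_0-w_0\|_{1,T/2},\qquad\M_*=\M\log T,$$
$$\mu=T^{-d}\M,\qquad\lambda(q)=\sqrt{q^2+\mu^2}.$$
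Since $\mu\le C$, we have $\lambda\le C$ on $I$.

\begin{proposition}\label{diss}
There is $t_0\in[T/2,T]$ such that $U(t)=\Sigma^{t-t_0}\pi(t_0)$ satisfies
\begin{align}
\sup_{t_0\le t\le3T}\int\big(\lambda(\pi)+\lambda(U)+\sqrt T\,|\nabla U|\big)\,\omega&\le C\M_*,\label{d1}\\
\int_{t_0}^{3T}\!\!\int\Big(\frac{|\nabla\pi|^2}{\lambda(\pi)}+\frac{|\nabla U|^2}{\lambda(U)}+\frac{|\nabla\pi|}{\sqrt T}\Big)\,\omega&\le C\M_* .\label{d2}
\end{align}
\end{proposition}

\begin{proof}
We have $|\pi|\le|u-w_0|/\alpha$. By lemma \ref{semi} i), $\|\pi(t)\|_{1,T/2}\le C\M$ for $t\le3T$, and so $\int\lambda(\pi)\,\omega\le C\M$.

Let $\ell(q)=\int_0^q1/\lambda=\operatorname{arcsinh}(q/\mu)$. For $1\le t\le3T$, lemma \ref{semi} iv) gives $|\pi|/\mu\le CT^de^{2|x-x_0|/T}$. Hence $|\ell(\pi)|\le C\log T+2|x-x_0|/T$. Since $|x-x_0|\,\omega\le CT\omega_{T/2}$, we obtain
\begin{equation}\label{ent}
\int\pi\,\ell(\pi)\,\omega\le C\M_*,\qquad1\le t\le3T .
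\end{equation}
We apply (\ref{kin}) with lower limit $0$ and $\Phi=\ell(p)\,\omega(x)$. The nonnegative entropy $h=\int_0^\pi m\ell\,dp\le C\pi\ell(\pi)$ satisfies
$$\frac d{dt}\int h\,\omega+\int m\frac{|\nabla\pi|^2}{\lambda(\pi)}\,\omega\le\frac CT\int h\,\omega .$$
Together with (\ref{ent}), this bounds the first term of (\ref{d2}), on the whole interval $[T/2,3T]$. The Cauchy--Schwarz inequality then bounds the third term on the same interval. We can thus choose $t_0\in[T/2,T]$ with $\int|\nabla\pi(t_0)|\,\omega\le CT^{-1/2}\M_*$.

The bounds on $U$ in (\ref{d1}) follow from lemma \ref{semi} i) and ii). The second term of (\ref{d2}) is treated like the first, using (\ref{kinU}), Gronwall's lemma and (\ref{ent}) at time $t_0$.
\end{proof}

\section{The error estimate: proof of theorem \ref{main}}

The core of the proof is the comparison of $u$ with the function $U$ of proposition \ref{diss}.

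\begin{proposition}\label{block}
If $T$ is larger than a constant, then for $t_0\le t\le2T$,
$$\int|u(t)-w(\cdot,U(t))|\,\omega\le CT^{-1/20}\M_* .$$
\end{proposition}

We proceed in four steps. (1) We build a test function $\Phi$ such that $Q=\iint^\pi m\Phi$ approximates the positive part of the error. (2) We compute $Q'$ with the help of the correctors. (3) We estimate the commutators due to the smoothing of the levels. (4) We show that the remaining quadratic terms have a sign.

\begin{proof}
It suffices to bound $(u-w(\cdot,U))_+$. The negative part is obtained by changing $u$, $U$, $f(u,x)$ into $-u$, $-U$, $-f(-u,x)$, which preserves (\ref{d1}) and (\ref{d2}). We set
$$\e=T^{-1/20},\qquad\kappa=\e^2,\qquad\eta=\e^6,\qquad\delta=\e^{-9},$$
so that
\begin{equation}\label{par}
\frac\delta{\sqrt T}=\frac{\kappa\sqrt T}\delta=\frac1{\kappa\eta\delta}=\frac{T\eta^2}\delta=\e,\qquad\frac1\delta\le\eta\le\kappa^2 .
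\end{equation}
A constant $K\ge1$ will be chosen in step (4). The constants $C$ below do not depend on it. We assume that $T$ is so large that $K\kappa\le1$ and $\delta\le T/8$. A function of $t$ is called \emph{negligible} if its norm in $L^1(t_0,2T)$ is at most $CK\e\M_*$.

\medskip\noindent(1) \emph{The test function.} Let $\Theta(r)=\log(1+e^r)$ and
$$\sigma=\eta\lambda(q),\qquad r=\frac{p-q}\sigma,\qquad E(p,q)=\sigma\Theta(r),\qquad H=E_p=\Theta'(r).$$
The functions $E$ and $H$ are regularizations of $(p-q)_+$ and $\mathbf 1_{p>q}$. We compute
$$H_p=\frac{\Theta''(r)}\sigma,\qquad H_q=-(1+\sigma'r)H_p,$$
$$E_{qq}=(1+\sigma'r)^2H_p+\sigma''(\Theta-r\Theta').$$
Here $\Theta''$ is an even probability density with $|\Theta'''|\le\Theta''\le e^{-|r|}$. We also have $0\le\Theta-r\Theta'\le Ce^{-|r|/2}$, $|\sigma'|\le\eta$ and $0\le\sigma''\le\eta^2/\sigma$. Consequently
\begin{equation}\label{E}
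|H_{pp}|\le\frac{H_p}\sigma,\qquad E_{qq}\ge(1-2\eta|r|)H_p,\qquad0\le E_{qq}\le\frac C\sigma e^{-|r|/2}.
\end{equation}

Let $\rho(t,x)=\delta^{-d-1}\rho_0(t/\delta)\exp(-\sqrt{1+|x|^2/\delta^2})$, where $0\le\rho_0\in\mathcal C_0^\infty(-1,0)$ is normalized so that $\iint\rho=1$. For $t_0\le t\le2T$ we write
$$[h](t,x,p)=\iint\rho(t-s,x-y)\,\omega(y)\,h(s,y,p)\,dy\,ds .$$
Inside a bracket, $U$ is evaluated at $(s,y)$, the functions $\sigma,r,E,H$ and their partial derivatives are evaluated at $q=U(s,y)$, and $\nabla$ is the total derivative in $y$. For instance $\nabla H=H_q\nabla U$. For $j\le2$ we have
\begin{gather}
|\nabla[h]|+|[\nabla h]|\le\frac C\delta[|h|],\qquad|\nabla^j_{t,x}[h]|\le\frac{C\omega}{\delta^j}\sup|h|,\label{b1}\\
\int_{t_0}^{2T}\!\!\int|\nabla^j_{t,x}[h]|\,dx\,dt\le\frac C{\delta^j}\int_{t_0}^{3T}\!\!\int|h|\,\omega\,dy\,ds\qquad\text{at fixed }p.\label{b2}
\end{gather}

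Let $\zeta(s,y)$ be equal to $1-K\kappa$ where $|\nabla U|\le\kappa\sigma(U)$, and to $0$ elsewhere. We define
$$\varphi=[H],\qquad Z=-[\zeta H_p\nabla U],\qquad X=[\nabla H]-Z,$$
$$\Phi=\varphi+\theta^+\cdot X+\theta^-\cdot Z,\qquad Q=\iint^\pi m\Phi,\qquad Q_0=\iint^\pi m\varphi .$$
The function $\Phi$ is smooth, and it decays exponentially as $|x|\to\infty$ and as $p\to-\infty$. By the definition of $\zeta$, we have $\zeta H_p|\nabla U|\le\kappa$ and $\zeta|H_{pp}||\nabla U|\le\kappa H_p$. With (\ref{b1}) and $1/\delta\le\kappa$, this gives
\begin{equation}\label{point}
|X|+|Z|+\delta|\nabla_{t,x}Z|\le C\kappa\,\omega,\qquad|X_p|+|Z_p|\le C\kappa\,\varphi_p .
\end{equation}
Next, $X=-[(1-\zeta+\sigma'r)H_p\nabla U]$, and
$$(1-\zeta)|\nabla U|\le K\kappa|\nabla U|+\frac{|\nabla U|^2}{\kappa\eta\lambda(U)} .$$
We use (\ref{b2}), (\ref{d1}), (\ref{d2}) and (\ref{par}). With norms in $L^1((t_0,2T)\times\R^d\times\R)$, we find for $j\le2$
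\begin{equation}\label{L1}
\|\nabla_{t,x}^jX\|_1\le CK\e\,\delta^{1-j}\M_*,\qquad\|\nabla_{t,x}^jZ\|_1\le C\sqrt T\,\delta^{-j}\M_* .
\end{equation}

We claim that, for $t_0\le t\le2T$,
\begin{equation}\label{Q}
|Q-Q_0|+\Big|Q_0-\int(u(t)-w(\cdot,U(t)))_+\,\omega\Big|\le C\e\M_* .
\end{equation}
The first term is at most $C\int[|\nabla U|]\,dx\le CT^{-1/2}\M_*$. As $\int|H-\mathbf 1_{p>q}|\,dp\le C\eta\lambda(q)$, we have
$$Q_0=\iiint\rho(t-s,x-y)\,\omega(y)\big(u(t,x)-w(x,U(s,y))\big)_+dy\,ds\,dx+O(\eta\M_*).$$
For $t\le s\le t+\delta$, lemma \ref{semi} ii) and (\ref{d1}) yield
$$\int|U(s,y)-U(t,y+z)|\,\omega(y)\,dy\le C(\delta+|z|)\,e^{4|z|/T}\,T^{-1/2}\M_* .$$
Thus replacing $U(s,y)$ by $U(t,x)$ costs at most $C\delta T^{-1/2}\M_*$. Finally $|[1]-\omega|\le C\omega\delta/T$. This proves (\ref{Q}).

\medskip\noindent(2) \emph{The derivative of $Q$.} We have $\nabla\varphi=X+Z+W$, where $W=[H\nabla\omega/\omega]$ satisfies $|W|+|\nabla W|\le C\varphi/T$. Let $\mathcal R$ denote any quantity bounded by
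$$C\big(\varphi/T+|\nabla_{t,x}X|+|\nabla^2X|+|\nabla^2Z|\big).$$
We expand $L^+\Phi$ and use the first two identities of lemma \ref{cell}. Repeated indices are summed.
\begin{align*}
m(\partial_t+L^+)\Phi={}&m\partial_t\varphi+m\dive Z+m\,c\cdot(X+Z)+2Z_j\dive(mB_j)\\
&+m(2\nabla\theta_j^-+a\theta^-_j)\cdot\nabla Z_j+m\theta_j^-\partial_tZ_j+\mathcal R\\
={}&m(\partial_t+c\cdot\nabla)\varphi+2\dive(mBZ)-m\dive Z\\
&+ma_i\theta_j^-\partial_iZ_j+m\theta_j^-\partial_tZ_j+\mathcal R .
\end{align*}
Since $\nabla Z=\nabla^2\varphi+\mathcal R$, the last assertion of lemma \ref{cell} gives
$$\dive Z-\langle ma_i\theta_j^-\rangle\partial_iZ_j=D:\nabla^2\varphi+\mathcal R .$$
Setting $\mathcal P=\partial_t+c(p)\cdot\nabla-D(p):\nabla^2$, we obtain
\begin{align*}
m(\partial_t+L^+)\Phi={}&m\mathcal P\varphi+2\dive(mBZ)\\
&+m\big(a_i\theta_j^--\langle ma_i\theta_j^-\rangle\big)\partial_iZ_j+m\theta_j^-\partial_tZ_j+\mathcal R .
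\end{align*}
The coefficients of $\partial_iZ_j$ and $\partial_tZ_j$ have zero average. By (\ref{av1}) and (\ref{point}), these two terms contribute to (\ref{kin}) at most
$$\frac{C\kappa}\delta\int|\nabla\pi|\,\omega+C\iint_{\R^d\times\R}|\nabla_{t,x}^2Z| .$$
This is negligible by (\ref{d2}), (\ref{L1}) and (\ref{par}). By (\ref{L1}) again, $\iint^\pi\mathcal R$ is bounded by $CQ_0/T$ plus a negligible term. Hence (\ref{kin}) and (\ref{ibp}) give
\begin{equation}\label{Qprime}
Q'\le\iint^\pi m\mathcal P\varphi-\int m\big(|\nabla\pi|^2\Phi_p+2\nabla\pi\cdot BZ\big)+\frac CTQ_0+\text{negligible}.
\end{equation}

\medskip\noindent(3) \emph{The commutators.} The operator $\mathcal P$ commutes with the convolution by $\rho$. The terms in which it differentiates $\omega$ are $O(\varphi/T)$, by (\ref{b1}). Using the equation for $U$, we get
\begin{align}
\mathcal P\varphi={}&\big[(c(p)-c(U))\cdot\nabla H\big]+\big[\dive\big((D(U)-D(p))\nabla H\big)\big]\nonumber\\
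&-[H_{qq}\,n]+O(\varphi/T).\label{three}
\end{align}
We estimate the contributions of the three brackets to $\iint^\pi m\mathcal P\varphi$.

For the first one, fix $(t,x)$ and set
$$\gamma(q)=\int_{-\infty}^{\pi(t,x)}m(x,p)\,(c(p)-c(q))\,H_q(p,q)\,dp,\qquad\Gamma(q)=\int_0^q\gamma .$$
The integral in $p$ of this contribution equals $[\dive\Gamma(U)]$. For $q\in I$ we substitute $p=q+\sigma r$ and use Taylor's formula:
$$\gamma(q)=-\sigma\,m(x,q)\,c'(q)\int_{-\infty}^{(\pi-q)/\sigma}r\,\Theta''(r)\,dr+O(\eta^2).$$
Because $\Theta''$ is even, the last integral is bounded by $Ce^{-|\pi-q|/(2\sigma(q))}$. For $q$ between $0$ and $U$ we have $\sigma(q)\le\sigma(U)\le C\eta$. Integrating in $q$, we find
$$|\Gamma(U)|\le C\eta\,\sigma(U)+C\eta^2|U|\le C\eta^2\lambda(U).$$
By (\ref{b1}), the first contribution is at most $C\eta^2\delta^{-1}\int[\lambda(U)]\,dx\le C\eta^2\delta^{-1}\M_*$. This is negligible by (\ref{par}).

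For the second bracket, we have $\int|p-q|\,|H_q|\,dp\le C\eta$. Its contribution is at most $C\eta\delta^{-1}\int[|\nabla U|]\,dx$, which is negligible too.

The third bracket is $\partial_pN_1$, where $N_1=[E_{qq}\,n]\ge0$. Its contribution is
$$-\int mN_1+\iint^\pi m_pN_1 .$$
Since $\langle m_p\rangle=0$ and $\int E_{qq}\,dp\le C$, estimate (\ref{av1}) and Young's inequality give
\begin{align*}
\iint^\pi m_pN_1&\le C\int|\nabla\pi|N_1+\frac C\delta\int[n]\\
&\le\kappa\int mN_1+\frac C\kappa\int|\nabla\pi|^2N_1+\frac C\delta\int[n].
\end{align*}
From (\ref{E}) and $\lambda(p)\le\lambda(q)+\sigma|r|$ we get $\lambda(p)E_{qq}\le C/\eta$. Lemma \ref{semi} iii), with centre $x$ and $R=2\delta$, gives $[n]\le C\omega/\delta$. Therefore
$$\frac1\kappa\int|\nabla\pi|^2N_1\le\frac C{\kappa\eta\delta}\int\frac{|\nabla\pi|^2}{\lambda(\pi)}\,\omega .$$
By (\ref{d2}) and (\ref{par}), this term and $\delta^{-1}\int[n]$ are negligible. We have shown that
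\begin{equation}\label{Pphi}
\iint^\pi m\mathcal P\varphi\le-(1-\kappa)\int mN_1+\frac CTQ_0+\text{negligible}.
\end{equation}

\medskip\noindent(4) \emph{The quadratic terms.} We set
$$P=|\nabla\pi|^2\varphi_p,\qquad N_0=[H_p\,n],\qquad N=[\zeta H_p\,\nabla U\otimes\nabla U].$$
The scalars $P$ and $N_0$ are nonnegative. By (\ref{point}), $\Phi_p\ge(1-C\kappa)\varphi_p-C\kappa\omega$. Since $\kappa\int|\nabla\pi|^2\omega$ is negligible,
\begin{equation}\label{q1}
-\int m|\nabla\pi|^2\Phi_p\le-(1-C\kappa)\int mP+\text{negligible}.
\end{equation}
In the cross term we use $2\nabla\pi\cdot B\nabla U\le|\nabla\pi|^2+|B\nabla U|^2$ under the bracket, with $\nabla\pi$ and $B$ frozen at $(t,x)$. As $\zeta\le1-K\kappa$,
\begin{equation}\label{q2}
-2\int m\nabla\pi\cdot BZ\le(1-K\kappa)\int mP+\int mB^TB:N .
\end{equation}
By (\ref{D}), the matrix $m(B^TB-D)$ has zero average, so (\ref{av2}) applies. We have $|\nabla N|\le CN_0/\delta$. By the definition of $\zeta$, we also have
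$$|\nabla\pi|\,(|N|+|N_p|)\le C\kappa|\nabla\pi|\,[H_p|\nabla U|]\le C\kappa(P+N_0).$$
Hence
\begin{equation}\label{q3}
\int mB^TB:N\le\int mD(\pi):N+C\kappa\int m(P+N_0).
\end{equation}

It remains to compare $D(\pi):N$ and $N_1$ with $N_0$. Put $N_2=[\eta|r|H_p\,n]$. The bound $|D(p)-D(U)|\le C\eta|r|$ and (\ref{E}) give
\begin{equation}\label{q4}
D(p):N\le(1-K\kappa)N_0+CN_2,\qquad N_1\ge N_0-2N_2 .
\end{equation}
Where $\eta|r|>\kappa$, we have $\eta|r|H_p=|r|\Theta''(r)/\lambda(q)\le C\eta/(\kappa\lambda(q))$. Thus $N_2\le\kappa N_0+C\eta\kappa^{-1}[n/\lambda(U)]$, and by (\ref{d2})
\begin{equation}\label{q5}
\int mN_2\le\kappa\int mN_0+\text{negligible}.
\end{equation}

We insert (\ref{Pphi})--(\ref{q5}) in (\ref{Qprime}). The terms of order one cancel, and there remains
$$Q'\le(C_1-K)\,\kappa\int m(P+N_0)+\frac CTQ_0+\text{negligible},$$
where $C_1\ge1$ does not depend on $K$. We choose $K=C_1$. By (\ref{Q}), we have $Q_0\le Q+C\e\M_*$. Since $U(t_0)=\pi(t_0)$, (\ref{Q}) also gives $|Q(t_0)|\le C\e\M_*$. Gronwall's lemma yields $Q\le C\e\M_*$ on $[t_0,2T]$, and we conclude with (\ref{Q}).
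\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We first show that, for $1\le T\le t\le2T$,
\begin{equation}\label{dyadic}
\begin{split}
\|u(t)-w(\cdot,\bar u(t))\|_{1,T/4}+\|\bar u(t)-\Sigma^{t-T}\bar u(T)\|_{1,T/4}\qquad\\
\le CT^{-1/21}\|u_0-w_0\|_{1,T/2}.
\end{split}
\end{equation}
For bounded $T$, this follows from lemma \ref{semi} i) by comparing each function with $w_0$ or with $0$. For large $T$, let $U$ be as in proposition \ref{block}. Since $U(t,x)=\int_Yw(x+y,U(t,x))\,dy$, we have
$$\|\bar u(t)-U(t)\|_{1,T/4}\le C\|u(t)-w(\cdot,U(t))\|_{1,T/4}+C\|\nabla U(t)\|_{1,T/4},$$
which is at most $CT^{-1/20}\M_*$. By this bound at time $T$ and lemma \ref{semi} i), the same bound holds for $\Sigma^{t-T}\bar u(T)-U(t)$. The triangle inequality gives (\ref{dyadic}).

The functions in (\ref{dyadic}) do not depend on the centre of the weights. We can therefore integrate (\ref{dyadic}) with respect to this centre, against $\omega_R$. For $R\ge T$ and $R'\in\{T/4,T/2\}$, the convolution $e^{-|\cdot|/R'}*\omega_R$ is comparable to $T^d\omega_R$. Hence (\ref{dyadic}) holds with all three norms replaced by $\|\cdot\|_{1,R}$, for every $R\ge T$.

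Now let $1\le s\le t\le R$ and $t_k=\min(2^ks,t)$. We have the finite sum
$$\bar u(t)-U^s(t)=\sum_{k\ge0}\Big(\Sigma^{t-t_{k+1}}\bar u(t_{k+1})-\Sigma^{t-t_{k+1}}\Sigma^{t_{k+1}-t_k}\bar u(t_k)\Big).$$
By lemma \ref{semi} i), the norm $\|\cdot\|_{1,R}$ of its $k$-th term is at most $C(2^ks)^{-1/21}\|u_0-w_0\|_{1,R}$. We sum over $k$ and add the bound on $u(t)-w(\cdot,\bar u(t))$, taken with $T=t$. This proves (\ref{mainloc}). Letting $R\to\infty$ gives (\ref{mainL1}).
\end{proof}

\begin{proof}[Proof of corollary \ref{slow}]
Put $\mathcal V(v)=\sum_i\|v(\cdot+e_i)-v\|_1$, so that $\|\nabla\bar v\|_1\le\mathcal V(v)$. By periodicity and contraction, $\mathcal V(f(u(t),\cdot))\le C\mathcal V(u(t))\le C\mathcal V(u_0)$. The function $\bar u$ solves the heat equation with source $-\dive\overline{f(u,\cdot)}$. Duhamel's formula therefore gives $\|\bar u(s)-\bar u_0\|_1\le Cs\mathcal V(u_0)$ for $s\ge1$. By lemma \ref{semi} ii), $\Sigma^s\bar u_0-\bar u_0$ obeys the same bound. Thus $\|U^s(t)-\Sigma^t\bar u_0\|_1\le Cs\e\|u_0-w_p\|_1$ for $t\ge s$. We conclude by (\ref{mainL1}) with $s=\min(t,\e^{-21/22})$.
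\end{proof}

\section{Perturbations of infinite mass: proof of theorems \ref{zero} and \ref{stab}}

Theorem \ref{main} reduces the problem to equation (\ref{whitham}). We have to show that this equation forgets everything about its datum except the large-scale averages. We do so first for random data, and then uniformly, by compactness.

\subsection{Ergodic data}

\begin{proposition}\label{erg}
Let $U_0$ be a uniformly Lipschitz random field with values in $I$, stationary and ergodic under the translations of $\R^d$, with mean $p_0$. Then $\E|\Sigma^tU_0-p_0|\to0$.
\end{proposition}

The energy estimate shows that $U$ becomes locally constant. The danger is that it could take different values on larger and larger regions. To exclude this, we find for suitable functions $\beta(U)$ a box which is small enough for $\beta(U)$ to be almost constant on it, and large enough for the average of $\beta(U)$ over it to be almost conserved. Step (2) below is a velocity averaging argument in the spirit of \cite{LPT}.

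\begin{proof}
Let $U(t)=\Sigma^tU_0$. By stationarity, $\E U(t)=p_0$ and $\frac d{dt}\E U^2=-2\E n$, so that $\int_0^\infty\E n<\infty$. We take expectations in lemma \ref{semi} i) and ii) and let $R\to\infty$. This shows that $\E|U(t)-p_0|$ is nonincreasing, and that $\E|\nabla U(t)|\le C\E|\nabla U(s)|$ for $s\le t$. Hence $t(\E|\nabla U(t)|)^2\le C\int_{t/2}^t\E n$, and
$$e_T:=\int_T^\infty\E n+\sqrt T\sup_{t\ge T}\E|\nabla U(t)|\longrightarrow0\qquad(T\to\infty).$$

\noindent(1) \emph{Choice of the levels.} Fix $\gamma>0$. Let $k\in\{0,\dots,d\}$ be the largest integer such that $c'(p),\dots,c^{(k)}(p)$ are independent at some $p\in(p_0,p_0+\gamma)$. They remain independent on an open interval $\mathcal J\subset(p_0,p_0+\gamma)$. On $\mathcal J$, the vector $c^{(k+1)}$ is a combination of them with smooth coefficients. By uniqueness for linear differential equations, their span $V$ does not depend on $p\in\mathcal J$. After a Galilean change of frame, we may assume that $c(p)\in V$ on $\mathcal J$.

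Fix $0\le\psi\in\mathcal C_0^\infty(\mathcal J)$ with $\int\psi=1$. In this proof the constants may depend on $\psi$. Set
$$\chi(t,x,p)=\mathbf 1_{p<U(t,x)},\qquad\beta=\int\psi\chi\,dp .$$
On the support of $\psi$ we have $\sum_{j=1}^k|\xi\cdot c^{(j)}|\ge|\xi|/C$ for $\xi\in V$. Van der Corput's lemma \cite[chapter VIII]{St} then gives, for every interval $\mathcal J'$,
\begin{equation}\label{vdc}
\Big|\int_{\mathcal J'}\psi(p)\,e^{i\xi\cdot c(p)}dp\Big|\le C|\xi|^{-1/d},\qquad\xi\in V,\ |\xi|\ge1 .
\end{equation}

Let $G_l$ be the convolution on $\R^d$ with a standard mollifier of scale $l$. Let $A_lv(x)=\int_V\phi(y)\,v(x-ly)\,dy$, where $\phi$ is a Schwartz function on $V$ whose Fourier transform equals $1$ on the unit ball. If $V=\{0\}$, then $A_l$ is the identity. Fix $N\ge1$ and put $\mathcal A=A_{NT}G_{N\sqrt T}$.

\medskip\noindent(2) \emph{The function $\beta$ is close to its average.} We claim that
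\begin{equation}\label{const}
\lim_{T\to\infty}\frac1T\int_T^{2T}\E|\beta(t)-\mathcal A\beta(t)|\,dt=0 .
\end{equation}
For $t\ge T$ and $l\le N\sqrt T$ we have $\E|\beta-G_l\beta|\le CNe_T$. It therefore suffices to treat $(1-A_{NT})G_{\sqrt T}\beta$, and we may assume $V\ne\{0\}$.

Let $\mathcal K$ be the kernel of $(A_{l/2}-A_l)G_{\sqrt T}$. Let $\Lambda\ge1$, $\tau=\Lambda l$ and $t\ge T$. We apply (\ref{kinU}) on $[t,t+\tau]$ with $\Phi(s,y,p)=\psi(p)\,\mathcal K((s-t)c(p)-y)$, which satisfies $(\partial_s+c\cdot\nabla)\Phi=0$:
\begin{align*}
(\mathcal K*\beta)(t,0)={}&\int\psi(p)\,(\mathcal K*\chi)(t+\tau,\tau c(p),p)\,dp\\
&-\int_t^{t+\tau}\!\!\int\psi\,D:\nabla^2(\mathcal K*\chi)(s,(s-t)c(p),p)\,dp\,ds\\
&+\int_t^{t+\tau}\!\!\int n\,\Phi_p(s,y,U)\,dy\,ds .
\end{align*}
We bound the expected absolute value of each term, using stationarity.

Since $c'(p)\in V$, we have $\int|\Phi_p|\,dy\le C(1+\tau/l)$ for each $p$. The third term thus gives at most $C\Lambda\int_t^{t+\tau}\E n$.

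Since $\int|\chi(s,x,p)-\chi(s,y,p)|\,dp=|U(s,x)-U(s,y)|$, we have
$$\int\E|\nabla^2G_{\sqrt T}\chi|\,dp\le CT^{-1/2}\E|\nabla U| .$$
The second term thus gives at most $C\tau e_T/T$.

For the first term, cut $\mathcal J$ into at most $C/h$ intervals $\mathcal J_i$ of length at most $h\le1$. On $\mathcal J_i$, freeze the last argument of $\chi$ at a point $p_i\in\mathcal J_i$. By monotonicity of $\chi$ in $p$, the total error is at most $Ch$. Each piece is now a Fourier multiplier applied to the bounded stationary field $\chi(t+\tau,\cdot,p_i)$. The symbol of $\mathcal K$ vanishes when the projection of the frequency on $V$ is shorter than $1/l$. So, by (\ref{vdc}), the multiplier is bounded by $C\Lambda^{-1/d}$. By the spectral theorem, the piece has norm at most $C\Lambda^{-1/d}$ in $L^2(\mathbb P)$. With $h=\Lambda^{-1/(2d)}$, the first term gives at most $C\Lambda^{-1/(2d)}$.

Averaging in $t$, we obtain
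$$\frac1T\int_T^{2T}\E|(A_{l/2}-A_l)G_{\sqrt T}\beta|\,dt\le C\Lambda^{-1/(2d)}+C\Lambda^2\frac{l\,e_T}T .$$
If $l\,e_T\le T$, optimizing in $\Lambda$ gives the bound $C(l\,e_T/T)^{1/(4d+1)}$. We sum over $l=2^{-j}NT$, $j\ge0$. For large $T$ the sum is at most $C(Ne_T)^{1/(4d+1)}$, which proves (\ref{const}).

\medskip\noindent(3) \emph{The average is almost conserved.} The function $\beta$ satisfies
$$\partial_t\beta+\dive\int_{-\infty}^U\psi c\,dp=\nabla^2:\int_{-\infty}^U\psi D\,dp-\psi'(U)\,n .$$
Its flux takes values in $V$. Hence $\E|\partial_t\mathcal A\beta|\le C/(NT)+C\E n$, and for $1\le s\le t\le2T$,
$$\E|\mathcal A\beta(t)-\mathcal A\beta(s)|\le C/N+Ce_s .$$
For fixed $s$, the mean ergodic theorem gives $\mathcal A\beta(s)\to\E\beta(s)$ in $L^1(\mathbb P)$ as $T\to\infty$. With (\ref{const}), we deduce
$$\limsup_{T\to\infty}\frac1T\int_T^{2T}\E|\beta(t)-\E\beta(t)|\,dt\le C/N+Ce_s .$$
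As $N$ and $s$ are arbitrary, this limit is zero.

\medskip\noindent(4) \emph{Conclusion.} Along a sequence $t_j\to\infty$, $\beta(t_j,0)$ converges in probability to a constant. If this constant were positive, we would have $U(t_j,0)\ge\min\operatorname{supp}\psi>p_0$ with probability tending to $1$. This contradicts $\E U=p_0$. So the constant is zero, and $\mathbb P(U(t_j,0)\ge p_0+\gamma)\to0$. Therefore
$$\lim_{t\to\infty}\E|U(t)-p_0|=2\lim_{j\to\infty}\E(U(t_j)-p_0)_+\le2\gamma ,$$
and $\gamma$ is arbitrary.
\end{proof}

\subsection{Deterministic data}

\begin{proposition}\label{unif}
Let $\mathcal X$ be a set of pairs $(U_0,V_0)$ of functions with values in $I$ and with a common Lipschitz constant. Assume that
$$\limsup_{R\to\infty}\ \sup_{\mathcal X}\ \sup_x\Big|\frac1{|B_R|}\int_{B(x,R)}(U_0-V_0)\Big|\le b .$$
Then
$$\limsup_{t\to\infty}\sup_{\mathcal X}\|\Sigma^tU_0-\Sigma^tV_0\|_W\le b,\qquad\limsup_{t\to\infty}\sup_{\mathcal X}\|\Sigma^tU_0-\Sigma^tV_0\|_{(t)}\le Cb .$$
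\end{proposition}

\begin{proof}
The assumptions persist if we add to $\mathcal X$ all translates and their locally uniform limits. So we may take $\mathcal X$ compact and translation invariant. The function $F_t=|\Sigma^tU_0-\Sigma^tV_0|(0)$ is continuous on $\mathcal X$, by lemma \ref{semi} i) and the equicontinuity of the solutions.

Let $\nu$ be a translation invariant probability measure on $\mathcal X$. By lemma \ref{semi} i), $\int F_t\,d\nu$ is nonincreasing in $t$. If $\nu$ is ergodic, proposition \ref{erg} shows that its limit is $|\int(U_0-V_0)(0)\,d\nu|$, which is at most $b$. By ergodic decomposition, the limit is at most $b$ for every $\nu$.

Fix $\gamma>0$. The compact sets $\{\nu:\int F_t\,d\nu\ge b+\gamma\}$ of invariant measures decrease with $t$ and have empty intersection. Hence they are empty for all $t$ beyond some $t_1$. For each $t\ge t_1$, it follows that
\begin{equation}\label{KB}
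\sup_{\mathcal X}\|\Sigma^tU_0-\Sigma^tV_0\|_{(R)}\le b+\gamma\qquad\text{for all large }R.
\end{equation}
Indeed, if this failed along a sequence $R\to\infty$, we could average the translates of the offending pairs over the offending balls. A weak limit of these averages would be an invariant measure with $\int F_t\,d\nu\ge b+\gamma$. This proves the first assertion.

Let $R_1$ be a radius for which (\ref{KB}) holds at time $t_1$. For $t\ge\max(t_1,R_1,1)$ and any centre $x_0$, lemma \ref{semi} i) gives
$$\|\Sigma^tU_0-\Sigma^tV_0\|_{1,t}\le C\|\Sigma^{t_1}U_0-\Sigma^{t_1}V_0\|_{1,t}\le C(b+\gamma)\,t^d .$$
This proves the second assertion.
\end{proof}

We will also use conservation of mass in the following form. Test (\ref{eq}) or (\ref{whitham}) with the indicator function of $B(x,R)$, mollified at scale $1$. One finds that, for $R\ge1$, the average of a solution over $B(x,R)$ changes by at most $C(1+s)/R$ during a time $s$.

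\begin{proof}[Proof of theorem \ref{zero}]
Fix $s\ge1$. The pairs $(\bar u(s),\Sigma^s\bar u_0)$, for $u_0\in\mathcal B$, are uniformly Lipschitz. By conservation of mass, they satisfy the assumption of proposition \ref{unif} with $b=0$. Since $\|\cdot\|_{(t)}\le C\|\cdot\|_{(t-s)}$, it follows that $\|U^s(t)-\Sigma^t\bar u_0\|_{(t)}\to0$ uniformly on $\mathcal B$. Taking $R=t$ in (\ref{mainloc}), we obtain
$$\limsup_{t\to\infty}\ \sup_{u_0\in\mathcal B}\|S^tu_0-w(\cdot,\Sigma^t\bar u_0)\|_{(t)}\le Cs^{-1/21}.$$
We conclude by letting $s\to\infty$.
\end{proof}

\begin{proof}[Proof of theorem \ref{stab}]
i) Let $b=\mathfrak m(u_0-v_0)$. By conservation of mass,
$$\|S^tu_0-S^tv_0\|_W\ge\mathfrak m(S^tu_0-S^tv_0)=b .$$
For the converse, let $U=\Sigma^t\bar u_0$ and $V=\Sigma^t\bar v_0$. Lemma \ref{semi} ii) and iii), with $R=t$, give $\|\nabla U\|_{(t)}+\|\nabla V\|_{(t)}\le Ct^{-1/2}$. Since the family $(w_p)$ is ordered, $\langle|w_p-w_q|\rangle=|p-q|$. Averaging over one cell, we thus find
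$$\|w(\cdot,U)-w(\cdot,V)\|_W\le\|U-V\|_W+Ct^{-1/2}.$$
Theorem \ref{zero} and proposition \ref{unif}, applied to the single pair $(\bar u_0,\bar v_0)$, now give $\limsup\|S^tu_0-S^tv_0\|_W\le b$. They also give $\limsup\|S^tu_0-S^tv_0\|_{(t)}\le Cb$. The last statement of i) is the case $v_0=w_p$.

ii) Let $y$ be uniformly distributed in $Y$ and independent of $u_0$. The field $\bar u_0(\cdot+y)$ is stationary and ergodic under the translations of $\R^d$, with mean $p$. By proposition \ref{erg}, $\E\int_Y|\Sigma^t\bar u_0-p|\to0$. By stationarity, $\E\int_Y|u(t)-w(\cdot,\Sigma^t\bar u_0)|$ is at most a constant times the supremum in theorem \ref{zero}, so it tends to zero as well.
\end{proof}

\section{Perspectives}

We have shown that the viscous Whitham equation governs all solutions of (\ref{eq}) lying between two periodic stationary solutions. We have also identified the basin of attraction, in the mean, of each of these solutions. Several questions remain.

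The exponent $1/21$ results from the balance (\ref{par}), and we do not expect it to be sharp. The linear theory suggests $1/2$. Theorems \ref{zero} and \ref{stab} come from a compactness argument and carry no rate. Our convergence statements are also not pointwise. This is natural for theorem \ref{zero}, since (\ref{whitham}) cannot be expected to reproduce the inner profile of a shock as thin as the period. For the convergence to $w_p$ in theorem \ref{stab}, we do not determine here which fluxes allow a uniform limit.

Finally, the proof of proposition \ref{block} uses periodicity only through bounds on $m$, $1/m$, the correctors $\theta^\pm$, the potentials of lemma \ref{av}, and their derivatives. It gains a power of $T$, which leaves some room for these quantities to grow. This may give access to quasi-periodic or random fluxes for which a regular family of stationary solutions exists.

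\end{document}
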